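# Moderate deviations of slow–fast diffusions: the sharp range and the regime beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact range of scales on which fully coupled slow–fast diffusions with given growth and recurrence exponents satisfy the moderate deviation principle. This extends the theorem of Morse and Spiliopoulos to the optimal growth conditions and removes their restriction on the relative rates of the small parameters. For asymptotically homogeneous coefficients we also prove a sample-path large deviation principle at all remaining moderate scales. There the rate function is no longer quadratic and allows jumps.

## 1. Introduction

For $t\in[0,1]$ consider

$$
dX=\Big[\frac\varepsilon\delta b+c\Big]dt+\sqrt\varepsilon\,\sigma\,dZ,\qquad
dY=\frac1\delta\Big[\frac\varepsilon\delta f+g\Big]dt+\frac{\sqrt\varepsilon}{\delta}\,\tau\,dZ. \tag{1}
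$$

Here $(X,Y)\in\mathbb R^n\times\mathbb R^d$ starts at a fixed point $(x_0,y_0)$, and all coefficients depend on $(X,Y)$. The Brownian motion $Z$ is multidimensional, so the two noises may be correlated. Throughout, $\varepsilon\to0$ along a sequence, and

$$\rho:=\delta/\varepsilon\to\rho_0\in[0,\infty),\qquad h\to\infty,\qquad \Delta:=\sqrt\varepsilon\,h\to0 .$$

The moderate deviation principle (MDP) is the large deviation principle (LDP), with speed $h^2$, for deviations of size $\Delta$ from the averaged path. Suppose that the fast drift points inward with strength $|y|^r$, and that $b,c,\sigma$ grow in $y$ with exponents $q_b,q_c,q_\sigma$.

**Previous results.** Morse and Spiliopoulos [MS] proved the MDP for (1), both for $\rho_0=0$ and for $\rho_0>0$. Their Condition 2.3 forces

$$r\ge 3/4,\qquad q_b,q_c<r,\qquad q_\sigma\le r/2,$$

and for $r=1$ it forces $q_b,q_c\le1/2$. They also need a finite limit of $(\rho-\rho_0)/\Delta$, an invertible effective covariance, two $x$-derivatives with bounds uniform in $x$, and strong uniqueness.

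To my knowledge this is still the most general MDP for (1). Later work treats other models, including SPDEs [GSS], particle systems [BS] and finite-state environments [Q]. The McKean–Vlasov result [HLL] assumes Lipschitz coefficients, strict dissipativity, $b=0$, and $\sigma$ independent of $y$.

More is known when the fast process is autonomous. MDPs appear in [G, GS] and, for restricted speeds under subgeometric ergodicity, in [DFG, DGM]. For deviations of order one of time averages of one-dimensional Langevin diffusions, anomalous speeds were predicted in [NT] and proved in [BBLZ, F]; the threshold $q=2r$ appears in [BBLZ]. Smith [S] derived, by physical arguments, the crossover from Gaussian to anomalous behaviour for powers of the Ornstein–Uhlenbeck process. For independent sums this crossover goes back to Nagaev [N].

**What is new.**

1. Theorem 1 proves the MDP for every $r>-1$ and arbitrary polynomial growth, in an explicit window of $h$. The window contains every moderate scale when
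$$r\ge0,\qquad q_b,q_c\le2r,\qquad q_\sigma\le r.$$
None of the additional hypotheses of [MS] listed above is needed.
2. Theorem 2 gives the path-space LDP at the edge of the window and beyond it, for fully coupled asymptotically homogeneous systems in any dimension.
3. Theorem 3 shows that the window is exact for every choice of exponents and scales.

As in [MS], the regime $\varepsilon/\delta\to0$ is not treated.

We use Poisson equations [PV], mollification in the slow variable [RX], stochastic exponentials [P], and the entropy method [DE, L]. The main new step is to cut off the corrector at a logarithmic height. Its polynomial growth then becomes irrelevant, and a single supermartingale controls everything above the cutoff.

## 2. Results

Write $\langle y\rangle=(1+|y|^2)^{1/2}$, $b^\rho=b+\rho c$ and $f^\rho=f+\rho g$. Let $\Theta\subset[0,\infty)$ be a compact interval, possibly a point, containing $\rho_0$ and all $\rho$ for small $\varepsilon$. If $\rho_0>0$, take $0\notin\Theta$.

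Let $\mathcal A$ be the class of functions $F(\rho,x,y)$ such that $F$ and $\nabla_xF$ are continuous and the following holds. For every ball $D\subset\mathbb R^n$ there are $C,m,\alpha>0$ with

$$|F|+|\nabla_xF|\le C\langle y\rangle^m,\qquad |F(\rho,x,y)-F(\rho,x,y')|\le C\langle y\rangle^m|y-y'|^\alpha$$

for $\rho\in\Theta$, $x\in D$ and $|y-y'|\le1$.

**(A1)** $b,c,f,g,\tau\in\mathcal A$. The function $\sigma$ is Borel, and is continuous in $x$ uniformly on compact subsets of $\mathbb R^{n+d}$.

**(A2)** There are $r>-1$ and real $q_b,q_c,q_\sigma$ such that for every ball $D$ there is $C$ with, on $\Theta\times D\times\mathbb R^d$,

$$C^{-1}\mathrm{Id}\le\tau\tau^\top\le C\,\mathrm{Id},\qquad y\cdot f^\rho\le C-C^{-1}|y|^{1+r},$$
$$|b|\le C\langle y\rangle^{q_b},\qquad |c|\le C\langle y\rangle^{q_c},\qquad|\sigma|\le C\langle y\rangle^{q_\sigma}.$$

Put $p=1+r$. Raising the exponents if necessary, we always take

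$$q_b\ge2r,\qquad q_c\ge\max(2r,0),\qquad q_\sigma\ge r.$$

For $z=(\rho,x)$ let $\mathcal L_z=f^\rho\cdot\nabla_y+\frac12\tau\tau^\top:\nabla_y^2$. Let $\mu_z$ be its invariant law, and put $\bar F(z)=\mu_z(F(z,\cdot))$. The *corrector* of $F$ is the solution $\chi$ of $\mathcal L_z\chi=\bar F-F$ given by Lemma 1. Let $\Psi_\rho$ be the corrector of $b^\rho$.

**(A3)** If $\rho_0=0$, then $\mu_{0,x}(b)=0$ for all $x$.

The averaged drift is $\Lambda_\rho(x)=\rho^{-1}\mu_{\rho,x}(b^\rho)$. If $\rho_0=0$, integrating $\mathcal L_{\rho,x}\Psi_0=-b+\rho\,\nabla_y\Psi_0\,g$ against $\mu_{\rho,x}$ gives

$$\Lambda_\rho(x)=\mu_{\rho,x}(c+\nabla_y\Psi_0\,g), \tag{2}$$

which also defines $\Lambda_0$. By Lemma 1, $\Lambda$ and $\nabla_x\Lambda$ are continuous in $(\rho,x)$.

We assume that the solution of $\dot{\bar X}=\Lambda_{\rho_0}(\bar X)$, $\bar X_0=x_0$, exists on $[0,1]$. Let $\bar X^\varepsilon$ solve the same equation with $\Lambda_\rho$. It exists for small $\varepsilon$ and converges uniformly to $\bar X$. For **any** weak solution of (1) on $[0,1]$, put

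$$\eta^\varepsilon=(X-\bar X^\varepsilon)/\Delta .$$

Define

$$\Sigma_\rho=\sigma+\nabla_y\Psi_\rho\,\tau,\qquad Q_t=\mu_{\rho_0,\bar X_t}(\Sigma_{\rho_0}\Sigma_{\rho_0}^\top),\qquad A_t=\nabla\Lambda_{\rho_0}(\bar X_t),$$

$$v_*=\min\Big\{\Big(\frac\Delta\delta\Big)^{\frac p{q_b+1-r}},\ \Big(\frac\Delta{\delta\rho}\Big)^{\frac p{q_c+1-r}},\ \Big(\frac\Delta\delta\Big)^{\frac p{q_\sigma+1}}\Big\},\qquad v=\min(h^2,v_*).$$

Then $v\to\infty$. The *window* is the condition

$$h^2=o(v_*). \tag{W}$$

It holds automatically when $q_b=q_c=2r$ and $q_\sigma=r$, since $\delta h^2/\Delta=\rho\Delta\to0$.

**Theorem 1.** Assume (A1)–(A3).

(a) For every $h$, $\ \lim_{R\to\infty}\limsup_\varepsilon v^{-1}\log P(\|\eta^\varepsilon\|_\infty>R)=-\infty$.

(b) Under (W), $\eta^\varepsilon$ satisfies the LDP in $C([0,1];\mathbb R^n)$ with speed $h^2$ and good rate function
$$S(\xi)=\inf\Big\{\tfrac12\int_0^1|u|^2dt:\ \xi_0=0,\ \dot\xi=A\xi+Q^{1/2}u\Big\}.$$

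(c) If also $(\rho-\rho_0)/\Delta\to j\in\mathbb R$, then (b) holds for $(X-\bar X)/\Delta$, with $A\xi$ replaced by $A\xi+j\Lambda'(\bar X)$. Here $\Lambda'$ is the $\rho$-derivative given in (12).

Part (c) contains the main theorem of [MS]; see §4.4.

To go beyond the window we need the behaviour of the coefficients at infinity.

**(A4)** As $L\to\infty$ and $\rho\to\rho_0$, the functions
$$L^{-r}f^\rho,\quad \tau,\quad L^{-q_b}b,\quad L^{-q_c}(c-\Lambda_\rho),\quad L^{-q_\sigma}\sigma,$$
evaluated at $(x,Ly)$, converge locally uniformly on $\mathbb R^n\times(\mathbb R^d\setminus\{0\})$ to continuous limits $f_\infty,\tau_\infty,b_\infty,c_\infty,\sigma_\infty$.

These limits are homogeneous in $y$, of degrees $r,0,q_b,q_c,q_\sigma$. From now on $L=v^{1/p}$, and

$$\omega_0^\varepsilon=\frac{\sqrt v}h,\quad \omega_b^\varepsilon=\frac{\delta L^{q_b+1-r}}\Delta,\quad \omega_c^\varepsilon=\frac{\delta\rho L^{q_c+1-r}}\Delta,\quad \omega_\sigma^\varepsilon=\frac{\delta L^{q_\sigma+1}}\Delta .$$

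The largest of these weights equals $1$. In Theorem 2 we assume that they converge to $\omega_0,\omega_b,\omega_c,\omega_\sigma$, as they always do along a subsequence.

An *excursion at $x$* is a pair $(\psi,w)$ on an open, possibly unbounded, interval. We require that $w\in L^2$, that $\psi$ never vanishes and tends to $0$ at the left end, and that

$$\dot\psi=f_\infty(x,\psi)+\tau_\infty(x,\psi)w . \tag{3}$$

It is a *loop* if $\psi$ also tends to $0$ at the right end. Its *cost* is $\frac12\int|w|^2$, and its *displacement* is

$$a=\int\big[\omega_bb_\infty(x,\psi)+\omega_cc_\infty(x,\psi)+\omega_\sigma\sigma_\infty(x,\psi)w\big]ds .$$

Let $I_0(\varphi)$ be the infimum of $\frac12\int_0^1|u|^2+\sum_i\frac12\int|w_i|^2$ over all representations

$$\varphi_t=\omega_0\int_0^tQ^{1/2}u\,dt'+\sum_{i=1}^l a_i1_{\{t\ge t_i\}},\qquad 0\le t_1\le\dots\le t_l\le1 . \tag{4}$$

Here $l\ge0$, and $a_i$ is the displacement of an excursion $(\psi_i,w_i)$ at $\bar X_{t_i}$. All excursions must be loops, except that the last may be arbitrary if $t_l=1$.

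Let $\mathcal X$ be the $L^2$ space with norm $\|\varphi\|^2=\int_0^1|\varphi_t|^2dt+|\varphi_1|^2$. Let $I$ be the lower semicontinuous envelope of $I_0$ in $\mathcal X$.

**Theorem 2.** Assume (A1)–(A4) and convergence of the weights. Then $\eta^\varepsilon$ satisfies the LDP in $\mathcal X$ with speed $v$ and good rate function $\xi\mapsto I(\xi-\int_0^\cdot A\xi\,dt)$.

**Theorem 3.** For every choice of $r,q_b,q_c,q_\sigma$ as above there is a smooth system satisfying (A1)–(A4) with the following property. For any $\delta$ and $h$, the process $\eta^\varepsilon$ satisfies an LDP in $C([0,1];\mathbb R^n)$, with speed $h^2$ and some good rate function, if and only if (W) holds.

For $\rho_0>0$, (W) reads $h=o(\varepsilon^{-\vartheta/(4-2\vartheta)})$, where $\vartheta\le1$ is the smallest of the three exponents in $v_*$. So none of the inequalities in item 1 of the introduction can be relaxed.

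## 3. The Poisson equation

Fix a ball $D$. Constants are uniform in $z\in\Theta\times D$, and $B_R$ denotes the centred ball in $\mathbb R^d$. For $V=\exp(\theta\langle y\rangle^p)$, (A2) gives

$$\mathcal L_zV/V\le-\theta p\,(C^{-1}-C\theta p)\langle y\rangle^{2r}+C\langle y\rangle^{r-1}.$$

Since $2r>r-1$, we can fix $\theta>0$ so that

$$\mathcal L_zV\le C_0-c_0\langle y\rangle^{2r}V,\qquad c_0>0. \tag{5}$$

By the standard Lyapunov criterion [Kh], the frozen diffusion does not explode and has a unique invariant law $\mu_z$, with all moments bounded uniformly in $z$. Itô's formula gives $\mu_z(\mathcal L_z\chi)=0$ whenever $\chi\in C^2$ and $\chi,\nabla\chi,\mathcal L_z\chi$ grow polynomially.

**Lemma 1.** For $F\in\mathcal A$ there is a unique $\chi(z,\cdot)\in C^2$ of polynomial growth with $\mathcal L_z\chi=\bar F-F$ and $\chi(z,0)=0$. Moreover $\bar F,\chi,\nabla_y\chi\in\mathcal A$. The Hessian $\nabla_y^2\chi$ is jointly continuous and grows polynomially, uniformly in $z\in\Theta\times D$.

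*Proof.* Write $\|G\|_m=\sup|G|/\langle y\rangle^m$ for $m\ge0$.

*A priori estimate.* We claim that for every $m$ there are $C,m'$ such that

$$\|\chi\|_{m'}+\|\nabla\chi\|_{m'}\le C\|\mathcal L_z\chi\|_m \tag{6}$$

for all $\chi\in C^2$ of polynomial growth with $\chi(0)=0$.

Suppose $\|\mathcal L_z\chi\|_m\le1$, and put $W=\langle y\rangle^{m+2}$. Choose $R$ so that $\mathcal L_zW\le-\langle y\rangle^m$ and $\mathcal L_zV<0$ outside $B_R$. Apply the maximum principle there to $\pm\chi-W-\beta V$ and let $\beta\downarrow0$. This gives

$$\pm\chi\le W+\sup_{B_R}(\pm\chi),\qquad\text{hence}\qquad \operatorname{osc}_{B_{2R}}\chi\le\operatorname{osc}_{B_R}\chi+C.$$

The weak Harnack inequality [GT, Theorem 9.22], applied to $\sup_{B_{2R}}\chi-\chi$ and $\chi-\inf_{B_{2R}}\chi$, gives
$$\operatorname{osc}_{B_R}\chi\le(1-C^{-1})\operatorname{osc}_{B_{2R}}\chi+C.$$
Therefore $\operatorname{osc}_{B_R}\chi\le C$, and $|\chi|\le CW$.

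Now rescale the ball of radius $\langle y\rangle^{-k}$ about $y$ to unit size. For large $k$, the rescaled coefficients have uniformly bounded Hölder norms. The interior $W^{2,s}$ estimate with $s>d$ [GT, Theorem 9.11] completes the proof of (6). When $\mathcal L_z\chi$ has polynomially bounded local Hölder norms, the Schauder estimate [GT, Theorem 6.2] likewise bounds $\nabla^2\chi$ and its local Hölder norms polynomially.

*Existence.* Let $\|F\|_m\le1$ and $0<\lambda\le1$. Solve $(\lambda-\mathcal L_z)\chi_\lambda=F$ on increasing balls with zero boundary values. Comparison with $W+C/\lambda$ yields a solution on $\mathbb R^d$ with $|\chi_\lambda|\le W+C/\lambda$. Thus $\|\mathcal L_z\chi_\lambda\|_{m+2}\le C$. By (6) and the Schauder estimate, a subsequence of $\chi_\lambda-\chi_\lambda(0)$ converges in $C^2_{\rm loc}$, as $\lambda\to0$, to a polynomially growing solution of $\mathcal L_z\chi=\text{const}-F$. Integration against $\mu_z$ identifies the constant. Uniqueness follows from (6).

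*Dependence on $z$.* Put $G=F_z-F_{z'}+(\mathcal L_z-\mathcal L_{z'})\chi_{z'}$. Then

$$\mathcal L_z(\chi_z-\chi_{z'})=\bar F(z)-\bar F(z')-G,\qquad \bar F(z)-\bar F(z')=\mu_z(G). \tag{7}$$

As $z'\to z$, $G\to0$ locally uniformly with a polynomial bound, and hence in $\|\cdot\|_m$ for large $m$. By (6), the functions $\bar F,\chi,\nabla_y\chi$ are continuous. So is $\nabla_y^2\chi$, by its uniform Hölder bounds.

Next take $z'=z+te$, with $e$ an $x$-direction. Then $G/t$ converges in $\|\cdot\|_m$ for large $m$, uniformly in $z$. By (6) and (7), the difference quotients of $\bar F,\chi,\nabla_y\chi$ are uniformly Cauchy in a weighted norm. Their limits are therefore continuous and grow polynomially. ∎

## 4. Proof of Theorem 1

Put $T=\varepsilon/\delta^2$ and $(x_s,y_s)=(X_{s/T},Y_{s/T})$. With a rescaled Brownian motion, again called $Z$,

$$dx=\delta(b^\rho ds+\sigma\,dZ),\qquad dy=f^\rho ds+\tau\,dZ,\qquad 0\le s\le T.$$

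Note that $\delta\rho T=1$ and $\delta\sqrt T=\sqrt\varepsilon$. Let $\zeta=T\wedge\inf\{s:|x_s-\bar X_{s/T}|\ge1\}$. Let $D$ contain the $2$-neighbourhood of the path $\bar X$.

For random variables $U^\varepsilon$ we write:

- $U=o_e(1)$ if $v^{-1}\log P(|U|>\beta)\to-\infty$ for every $\beta>0$;
- $U=O_e(1)$ if $\lim_{R\to\infty}\limsup_\varepsilon v^{-1}\log P(|U|>R)=-\infty$.

For processes these symbols refer to the supremum over time. They obey the usual rules for sums and products. A continuous local martingale $N$ with $N_0=0$ and quadratic variation $[N]$ satisfies Bernstein's inequality,
$$P(\sup|N|\ge\beta,\ [N]\le s)\le2e^{-\beta^2/2s}.$$
Hence $v[N]=o_e(1)$ implies $N=o_e(1)$, and likewise for $O_e$.

### 4.1 The basic estimate

Let $\nu=v/T\le\rho^2\Delta^2\to0$, and define $K$ by $e^{\theta K^p}=\nu^{-2}$. Then $K\to\infty$, and $K^m\sqrt\nu\to0$ for every $m$.

**Lemma 2.** For every $m$,

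$$\int_0^\zeta\langle y\rangle^m1_{\{|y|\le2K\}}ds=T\,O_e(1),\qquad \int_0^\zeta\langle y\rangle^{2r}1_{\{|y|\ge K\}}ds=v\,O_e(1),$$

and $\sup_{s\le\zeta}\langle y_s\rangle1_{\{|y_s|\ge K\}}=L\,O_e(1)$.

*Proof.* By (5), the process

$$(1+\nu V(y_s))\exp\int_0^s\Big(c_0\langle y\rangle^{2r}\frac{\nu V}{1+\nu V}-C_0\nu\Big)ds',$$

stopped at $\zeta$, is a nonnegative supermartingale. For small $\varepsilon$ it starts below $2$. So, with probability at least $1-2e^{-Rv}$,

$$\log(1+\nu V(y_s))+c_0\int_0^s\langle y\rangle^{2r}\frac{\nu V}{1+\nu V}\,ds'\le(R+C_0)v\qquad\text{for all }s\le\zeta.$$

If $|y|\ge K$, then $\nu V\ge V^{1/2}\ge1$. This gives the last two claims. If $|y|\le2K$, then $\min(1,\nu V)\ge C_m^{-1}\nu\langle y\rangle^{m-2r}$. This gives the first. ∎

Consequently, for every $q\ge2r$,

$$\int_0^\zeta\langle y\rangle^q1_{\{|y|\ge K\}}ds=L^{q+1-r}O_e(1),\qquad \int_0^\zeta1_{\{|y|\ge K\}}ds=\Delta T\,O_e(1). \tag{8}$$

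The second estimate uses $q_c\ge0$ and $L^{q_c+1-r}=\omega_c^\varepsilon\Delta T$.

### 4.2 The truncated corrector

Let $\pi(y)=\pi_1(y/K)$, where $\pi_1$ is smooth and $1_{B_1}\le\pi_1\le1_{B_2}$.

**Lemma 3.** If $F\in\mathcal A$ has corrector $\chi$, then, uniformly in $s\le\zeta$,

$$\int_0^s\pi(F-\bar F)\,ds'=\int_0^s\pi\,\nabla_y\chi\,\tau\,dZ+\sqrt{vT}\,o_e(1).$$

*Proof.* Let $\chi^\delta$ be the mollification of $\chi$ in $x$ at scale $\delta$. By Lemma 1, the functions $\chi^\delta$, $\nabla_x\chi^\delta$, $\nabla_y\chi^\delta$, $\nabla_x\nabla_y\chi^\delta$ and $\delta\nabla_x^2\chi^\delta$ are $O(\langle y\rangle^m)$. Also

$$|\nabla_y\chi^\delta-\nabla_y\chi|+|\mathcal L_z\chi^\delta+F-\bar F|\le C\delta\langle y\rangle^m .$$

For the second term, average the identity $\mathcal L_z\chi_{z'}=\bar F(z')-F_{z'}+(\mathcal L_z-\mathcal L_{z'})\chi_{z'}$ over $|x'-x|\le\delta$.

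The generator of $(x,y)$ is
$$\mathcal L_z+\delta b^\rho\cdot\nabla_x+\delta\,\sigma\tau^\top:\nabla_x\nabla_y+\tfrac{\delta^2}2\sigma\sigma^\top:\nabla_x^2.$$
Itô's formula therefore gives

$$d(\pi\chi^\delta)=-\pi(F-\bar F)ds+\pi\nabla_y\chi\,\tau\,dZ+E_1ds+E_2dZ,$$

where $|E_1|+|E_2|\le C\langle y\rangle^m(\delta1_{\{|y|\le2K\}}+1_{\{K\le|y|\le2K\}})$. By Lemma 2, after increasing $m$,

$$\frac1{\sqrt{vT}}\int_0^\zeta|E_1|\,ds=\big(\sqrt{\varepsilon/v}+K^m\sqrt\nu\big)O_e(1),\qquad \frac1T\int_0^\zeta|E_2|^2ds=(\delta^2+K^m\nu)O_e(1).$$

Both are $o_e(1)$, and Bernstein's inequality handles $\int E_2\,dZ$. Finally $|\pi\chi^\delta|\le CK^m=o(\sqrt{vT})$. ∎

Define the bulk and tail processes

$$M_t=\frac1{\sqrt{vT}}\int_0^{Tt\wedge\zeta}\pi\Sigma_\rho\,dZ,\qquad H_t=\frac\delta\Delta\int_0^{Tt\wedge\zeta}(1-\pi)\big[(b+\rho(c-\Lambda_\rho))\,ds+\sigma\,dZ\big],$$

and put $\varphi^\varepsilon=\omega_0^\varepsilon M+H$. Lemma 2, Bernstein's inequality, and (8) with $q=q_b,q_c,2q_\sigma$ give

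$$M=O_e(1),\qquad H=(\omega_b^\varepsilon+\omega_c^\varepsilon+\omega_\sigma^\varepsilon)\,O_e(1). \tag{9}$$

Lemma 3 with $F=b^\rho$ gives, for $t\le\zeta/T$,

$$\eta_t^\varepsilon=\int_0^t\frac{\Lambda_\rho(X)-\Lambda_\rho(\bar X^\varepsilon)}\Delta\,dt'+\varphi_t^\varepsilon+o_e(1).$$

By Gronwall's lemma, $\eta^\varepsilon=O_e(1)$ up to time $\zeta/T$. Since $\Delta\to0$, it follows that $v^{-1}\log P(\zeta<T)\to-\infty$ and $X-\bar X=o_e(1)$. This proves part (a).

Let $\mathcal S\varphi$ be the solution $\xi$ of $\xi=\int_0^\cdot A\xi\,dt+\varphi$. The map $\mathcal S$ is a linear homeomorphism of $C([0,1];\mathbb R^n)$, and also of $\mathcal X$. Continuity of $\nabla_x\Lambda$ now yields

$$\eta^\varepsilon=\mathcal S\varphi^\varepsilon+o_e(1). \tag{10}$$

### 4.3 The bulk martingale

**Lemma 4.** Uniformly in $t$, $\ v[M]_t=\int_0^tQ\,dt'+o_e(1)$.

*Proof.* For a function $G(x,y)$ put

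$$\mathcal E(G)=\sup_{s\le\zeta}\frac1T\Big|\int_0^s\big(G(x,y)-\mu_{\rho_0,x}(G)\big)ds'\Big|.$$

If $G\in C_c^\infty$, Lemmas 2 and 3 give $\int_0^s\pi(G-\bar G)\,ds'=\sqrt{vT}\,O_e(1)=T\,o_e(1)$. By (8) and continuity of $\bar G$ in $\rho$, we get $\mathcal E(G)=o_e(1)$.

To pass to measurable functions we use Krylov's estimate [Kr, §2.2]. It says that an Itô process with bounded drift and uniformly elliptic diffusion matrix, run until it leaves a ball, satisfies $\mathbb E\int|G_0(y_s)|ds\le C\|G_0\|_{L^d}$.

Let $G_0(y)\ge0$ be bounded and supported in $B_R$. Apply the estimate to the successive passages from $\bar B_R$ to $\partial B_{R+1}$. The coefficients are bounded there, so the conditional expected number of passages begun in a unit of time is bounded. Thus

$$\mathbb E\Big[\int_{i\wedge\zeta}^{(i+1)\wedge\zeta}G_0(y_s)\,ds\,\Big|\,\mathcal F_i\Big]\le C_R\|G_0\|_{L^d}.$$

The same argument applies to the stationary frozen diffusion. With Azuma's inequality and $T/v\to\infty$, we obtain

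$$\mu_z(G_0)\le C_R\|G_0\|_{L^d},\qquad \frac1T\int_0^\zeta G_0(y_s)\,ds\le2C_R\|G_0\|_{L^d}+o_e(1). \tag{11}$$

Let $G_R=\Sigma_{\rho_0}\Sigma_{\rho_0}^\top1_{\{|y|<R\}}$. By (A1) and a partition of unity, $G_R$ is a uniform limit on $D\times\mathbb R^d$ of finite sums $\sum_ik_i(x)G_R(x_i,y)$ with $k_i\in C_c^\infty$. Approximate each $G_R(x_i,\cdot)$ in $L^d$ by functions in $C_c^\infty(B_R)$, and use (11). This shows that $\mathcal E(G_R)=o_e(1)$ and that $x\mapsto\mu_{\rho_0,x}(G_R)$ is continuous.

Finally, $v[M]_t=T^{-1}\int_0^{Tt\wedge\zeta}\pi^2\Sigma_\rho\Sigma_\rho^\top ds$. On $D\times B_R$ the integrand converges uniformly to $G_R$. By Lemma 2, the region $|y|\ge R$ contributes at most $O_e(1)/R$, with an $O_e(1)$ variable independent of $R$. It contributes at most $C/R$ to $Q$. Let $R\to\infty$ and use $X-\bar X=o_e(1)$. ∎

**Lemma 5.** $M$ satisfies the LDP in $C([0,1];\mathbb R^n)$ with speed $v$ and good rate function $\inf\{\frac12\int|u|^2:\varphi=\int_0^\cdot Q^{1/2}u\,dt\}$.

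*Proof* (compare [P]). Choose $\beta_\varepsilon\to0$ so slowly that the error in Lemma 4 reaches $\beta_\varepsilon$ with superexponentially small probability. Let $\Gamma=v^{-1/2}\int Q^{1/2}dZ'$, with $Z'$ an independent Brownian motion. Let $M'$ follow $M$ until the error first reaches $\beta_\varepsilon$, and follow the increments of $\Gamma$ afterwards.

Then $M'$ is exponentially equivalent to $M$, and $|v[M']_t-\int_0^tQ|\le\beta_\varepsilon$ for all $t$. For every step function $\lambda$, the exponential martingale gives

$$v^{-1}\log\mathbb E\exp\Big(v\int\lambda\cdot dM'\Big)\to\tfrac12\int\lambda^\top Q\lambda\,dt.$$

By the Gärtner–Ellis theorem, $M'$ and $\Gamma$ satisfy the same finite-dimensional LDPs. Bernstein's inequality on short intervals shows that both are exponentially tight. They therefore satisfy the same LDP [DZ, Theorems 4.2.4 and 4.6.1]. Schilder's theorem identifies the rate function. ∎

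### 4.4 Conclusion, and comparison with [MS]

Under (W), $v=h^2$ eventually and $\omega_b^\varepsilon,\omega_c^\varepsilon,\omega_\sigma^\varepsilon\to0$. By (9) and (10), $\eta^\varepsilon=\mathcal SM+o_e(1)$. Lemma 5 and the contraction principle prove (b).

For (c), apply (7) in the variable $\rho$. Take $F=b^\rho$ if $\rho_0>0$. If $\rho_0=0$, take $F=c+\nabla_y\Psi_0\,g$ as in (2), and let $\Phi$ be its corrector at $\rho=0$. We get $\Lambda_\rho-\Lambda_{\rho_0}=(\rho-\rho_0)(\Lambda'+o(1))$ locally uniformly, where

$$\Lambda'(x)=\begin{cases}\mu_{0,x}(\nabla_y\Phi\,g),&\rho_0=0,\\ \mu_{\rho_0,x}(\rho_0^{-1}\nabla_y\Psi_{\rho_0}\,g-\rho_0^{-2}b),&\rho_0>0.\end{cases} \tag{12}$$

Hence $(\bar X^\varepsilon-\bar X)/\Delta\to\mathcal S(j\int_0^\cdot\Lambda'(\bar X)\,dt)$ uniformly, and (c) follows. ∎

The hypotheses of [MS] imply (A1)–(A3) with $q_b=q_c=2r$ and $q_\sigma=r$, so (W) holds. Here their nondegeneracy assumption is read as uniform ellipticity, and joint continuity of $\nabla_xb$ and $\nabla_xc$ follows from their bounds by interpolation. In their notation, Regime 1 has $\Psi_0=\chi$, $\Phi=\Phi_1$ and $j=j_1$. Regime 2 has $\rho_0=1/\gamma$, $\Psi_{\rho_0}=\Phi_2$ and $j=-j_2/\gamma^2$. The correctors agree up to functions of $x$, so (c) gives exactly their action functional.

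## 5. Proof of Theorem 2

If $\omega_b=\omega_c=\omega_\sigma=0$, then (W) holds and Theorem 1 applies. Otherwise some power of $L$ is at least a constant times $\Delta/\delta=h\sqrt T$. Thus $v$ exceeds a positive power of $T$, and in particular $K=o(L)$. By (10), it suffices to prove the LDP for $\varphi^\varepsilon$ with rate function $I$.

### 5.1 Preliminaries

**Excursions.** By (A2) and Young's inequality, solutions of (3) satisfy

$$\frac d{ds}|\psi|^p\le-C^{-1}|\psi|^{2r}+C|w|^2. \tag{13}$$

So an excursion has $\sup|\psi|^p+\int|\psi|^{2r}\le C\int|w|^2$. If its cost is at most $N$, its displacement integral converges absolutely and is at most $C_N$ times its cost. The sublevel sets of $I_0$ are therefore bounded in supremum norm and in variation. By Helly's theorem, $I$ is good.

A *radial segment* joins $0$ and a point of norm $\kappa\le1$, in either direction, with $|\dot\psi|=|\psi|^r$. By ellipticity it solves (3) with $|w|\le C|\psi|^r$. Its cost and displacement are $O(\int_0^\kappa\varrho^r\,d\varrho)=O(\kappa^p)$.

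**Changes of measure.** We shall use laws $\tilde P$ satisfying

$$\tilde P(E)\le e^{Cv}P(E)^{1/2}\quad\text{for all events }E, \tag{14}$$

under which $\tilde Z=Z-\int w\,ds$ is a Brownian motion for some predictable $w$. "With high probability" (whp) means with $\tilde P$-probability tending to one. By (14), every $o_e(1)$ quantity tends to zero in $\tilde P$-probability. Every $O_e(1)$ quantity is whp bounded by a constant, which depends on $\tilde P$ only through the constant in (14). Also $\zeta=T$ whp.

Let $M^w,H^w$ be $M,H$ with $dZ$ replaced by $w\,ds$. The differences $M-M^w$ and $H-H^w$ are local martingales with quadratic variation $O_e(1)/v$. They therefore tend to zero uniformly, in $\tilde P$-probability.

Suppose that $\int|w|^2ds\le Cv$ and that the last two $O_e(1)$ terms in Lemma 2 are bounded. By Cauchy–Schwarz, $H^w$ has bounded total variation, and

$$\text{the variation of $H^w$ over }\{s:|y_s|\le3\kappa L\}\ \text{ is at most }\ C\,\Omega(\kappa)+o(1), \tag{15}$$

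where
$$\Omega(\kappa)=\omega_b\kappa^{q_b-2r}+\omega_c\kappa^{q_c-2r}+\omega_\sigma\kappa^{q_\sigma-r}.$$
If one of these exponents is zero, its weight vanishes, because $\delta v/\Delta\le\rho\Delta\to0$. So $\Omega(\kappa)\to0$ as $\kappa\to0$.

**Rescaling.** Put $\hat s=L^{r-1}s$, $\hat y=y/L$ and $\hat w=L^{-r}w$. Then $v^{-1}|w|^2ds=|\hat w|^2d\hat s$. While $|y|\ge2K$,

$$\begin{aligned}d\hat y&=(L^{-r}f^\rho+\tau\hat w)\,d\hat s+L^{-1}\tau\,d\tilde Z,\\ dH^w&=\big(\omega_b^\varepsilon L^{-q_b}b+\omega_c^\varepsilon L^{-q_c}(c-\Lambda_\rho)+\omega_\sigma^\varepsilon L^{-q_\sigma}\sigma\hat w\big)\,d\hat s .\end{aligned} \tag{16}$$

By (A4), these coefficients converge uniformly while $\hat y$ stays in a compact subset of $\mathbb R^d\setminus\{0\}$. A bounded interval of $\hat s$-time has $s$-length $O(L^{1-r})=O(\Delta T)=o(T)$.

### 5.2 Upper bound

Let $\mathsf F\subset\mathcal X$ be closed. Suppose that $P(\varphi^\varepsilon\in\mathsf F)\ge e^{-Nv}$ along a subsequence, and let $N'>N$. It suffices to find $\varphi\in\mathsf F$ with $I(\varphi)\le N'$.

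*Step 1: conditioning.* The law $\tilde P=P(\,\cdot\mid\varphi^\varepsilon\in\mathsf F)$ satisfies (14). Following [L], Jensen's inequality gives $\tilde{\mathbb E}[\int k\cdot dZ-\frac12\int|k|^2ds]\le Nv$ for bounded predictable $k$. Scaling $k$ shows that $k\mapsto\tilde{\mathbb E}\int k\cdot dZ$ has norm at most $\sqrt{2Nv}$ on $L^2(\tilde P\otimes ds)$. Let $w$ be its predictable Riesz representative. Then $\tilde Z$ is a $\tilde P$-martingale, hence a Brownian motion, and $\frac12\tilde{\mathbb E}\int|w|^2ds\le Nv$.

The event $\{\frac12\int|w|^2ds\le N'v\}$ thus has $\tilde P$-probability at least $1-N/N'$. By (8) with $q=q_c$, for each integer $j$ the $\hat s$-time spent in $\{|\hat y|>1/j\}$ is bounded whp. Consequently $L^{-1}\int1_{\{|\hat y|>1/j\}}\tau\,d\tilde Z$ has quadratic variation $O(1/v)$ whp, and tends to zero uniformly in probability.

By a diagonal argument we can choose one sample point for each $\varepsilon$ so that $\varphi^\varepsilon\in\mathsf F$, $\frac12\int|w|^2ds\le N'v$, and all the bounds and convergences above hold, including Lemma 4. The rest of the argument is deterministic, and we pass to subsequences freely.

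*Step 2: the bulk.* Let $N_0=\lim\frac1{2v}\int|w|^21_{\{|y|\le2K\}}ds$. By Cauchy–Schwarz and Lemma 4, $M^w$ is asymptotically equicontinuous, and for step functions $\lambda$,

$$\limsup\Big|\int\lambda\cdot dM^w\Big|\le\sqrt{2N_0}\,\|Q^{1/2}\lambda\|_{L^2}.$$

By the Arzelà–Ascoli and Riesz theorems, $M^w\to\int_0^\cdot Q^{1/2}u\,dt$ with $\frac12\int|u|^2\le N_0$. By Helly's theorem, $H^w$ converges in $\mathcal X$. Hence $\varphi^\varepsilon$ converges to some $\varphi\in\mathsf F$.

*Step 3: the large excursions.* Fix a small $\kappa$, and then $\kappa'=1/j$ much smaller than $\kappa$. Consider the components of $\{s:|\hat y|>\kappa'\}$ on which $|\hat y|$ reaches $\kappa$. Each starts at level $\kappa'$. Each ends there too, except possibly one that ends at time $T$.

On these components $\kappa'\le|\hat y|\le C$, and their total $\hat s$-length is bounded. By (16), the increment of $\hat y$ over $\hat s$-time $t$ is at most $C_{\kappa'}(t+\sqrt t)+o(1)$. So their lengths are bounded below, and their number is bounded.

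We may therefore assume that their number is constant and their $\hat s$-lengths converge. We may also assume that on the $i$th component $s/T\to t_i$, $\hat y\to\psi_i$ uniformly, and $\hat w\to w_i$ weakly in $L^2$.

By (16), $(\psi_i,w_i)$ solves (3) at $\bar X_{t_i}$, and the increment of $H^w$ converges to its displacement integral. Since $2K<\kappa'L$, these components are disjoint from the times counted in $N_0$. Hence

$$N_0+\sum_i\tfrac12\int|w_i|^2\le N'.$$

By (13), each piece costs at least $C^{-1}\kappa^p$, so there are at most $C\kappa^{-p}$ pieces.

Complete each piece to a loop by two radial segments. A piece that ends at time $T$ has $t_i=1$, and receives only the initial segment. The total cost and the displacements change by $O((\kappa'/\kappa)^p)$. Outside the selected components, (15) applies.

Thus $\varphi$ lies within $C\Omega(\kappa)+C(\kappa'/\kappa)^p$ of a path with $I_0\le N'+C(\kappa'/\kappa)^p$. Letting $\kappa'\to0$ and then $\kappa\to0$ gives $I(\varphi)\le N'$.

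### 5.3 Lower bound

The infima of $I$ and $I_0$ over open sets agree. So fix a representation (4) of $\varphi$ with total cost $N$. We must show that $\liminf v^{-1}\log P(\varphi^\varepsilon\in O)\ge-N$ for every neighbourhood $O$ of $\varphi$.

By projection and approximation, assume that $u=Q^{1/2}\lambda$ with $\lambda$ a step function. If the last excursion is not a loop, shorten it so that it ends at an interior point of its interval; this changes its displacement arbitrarily little. For small $\kappa$, delete from each excursion the part before it first reaches norm $\kappa$. Also delete from each loop the part after it last has norm $\kappa$. The resulting pieces $(\psi_i,w_i)$ live on compact intervals, and their displacements $a_i^\kappa$ tend to $a_i$ as $\kappa\to0$.

*Step 1: the control.* Let $\ell=(\log T)^{2/p}$. Then $K=o(\ell)$, and $\ell^m=o(v)$ for every $m$. The $i$th *manoeuvre* follows a reference path $\gamma$ in three stages.

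1. In unit time, go straight from the current value of $y$ to $\ell e_i$, where $\kappa e_i$ is the initial point of $\psi_i$.
2. Follow $\varrho_se_i$, with $\dot\varrho=\varrho^r$, from $\varrho=\ell$ to $\varrho=\kappa L$.
3. Follow $L\psi_i$ in $\hat s$-time.

Its duration is deterministic and is $O(L^{q_c+1-r})=O(\Delta T)$. Schedule the manoeuvres in order, at deterministic times $Tt_i+o(T)$, each preceded by a *gap* of length at least $\sqrt\Delta\,T$. If the last excursion is not a loop, its manoeuvre ends exactly at $T$.

Outside the manoeuvres set $w=\sqrt\nu\,\pi\,\Sigma_\rho^\top\lambda_{s/T}$. During a manoeuvre set

$$w=w^0+\tau^\top(\tau\tau^\top)^{-1}(\dot\gamma-f^\rho-\tau w^0),$$

where $w^0=0$ in stages 1 and 2, and $w^0=L^rw_i(\hat s)$ in stage 3. Switch $w$ off at time $\zeta$, or when $\frac12\int|w|^2ds$ reaches $(N+1)v$.

Define $d\tilde P=\exp(\int w\cdot dZ-\frac12\int|w|^2ds)\,dP$. By Cauchy–Schwarz, (14) holds with a constant independent of $\kappa$. The estimates below hold up to the switch-off time. They show that whp no switch-off occurs before $T$.

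*Step 2: the gaps.* Outside the manoeuvres, $|y\cdot\tau w|\le CK^m\sqrt\nu\to0$. Hence (5) also holds for the drift under $\tilde P$, with other constants. Starting from $|y|\le R_1$ at a stopping time, the probability of reaching $|y|=R_2$ before the next manoeuvre is therefore at most $(V(R_1)+CT)/V(R_2)$.

This bound tends to zero for $(R_1,R_2)=(K,\ell)$ and for $(2\kappa L,3\kappa L)$. By (8), whp $y$ visits $B_K$ in the gap before each manoeuvre. So whp each manoeuvre starts with $|y|\le\ell$. Also, after a manoeuvre that ends in $B_{2\kappa L}$, whp $y$ remains in $B_{3\kappa L}$ until the next one, or until time $T$.

*Step 3: the manoeuvres.* During a manoeuvre, $y-\gamma=\int\tau\,d\tilde Z$. In stage 1, whp $|y|\le2\ell$, so the energy $\frac12\int|w|^2ds$ is $O(\ell^m)=o(v)$.

In stage 2, $\int\varrho^{-2}ds\le\ell^{-p}/p\to0$. Thus $\int\varrho^{-1}\tau\,d\tilde Z\to0$ uniformly in probability, and integration by parts gives $\sup|y-\gamma|/\varrho\to0$. By (A4), whp $|w|\le C\varrho^r$. The energy is then at most $C\int_0^{\kappa L}\varrho^r\,d\varrho\le C\kappa^pv$.

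Stage 3 lasts $O(L^{1-r})=o(L^2)$. Hence $\hat y\to\psi_i$ and $x\to\bar X_{t_i}$, uniformly in probability. By (3) and (A4), $|\hat w-w_i|\le o(1)(1+|w_i|)$. The energy is thus $v(\frac12\int|w_i|^2+o(1))$. By (16), the increment of $H^w$ tends to $a_i^\kappa$. For a loop, the stage ends in $B_{2\kappa L}$ whp.

*Step 4: conclusion.* Whp $|y|\le3\kappa L$ outside the third stages, so (15) controls the rest of $H^w$.

Outside the manoeuvres,
$$dM^w=v\,d[M]\,\lambda,\qquad v^{-1}|w|^2ds=\lambda^\top v\,d[M]\,\lambda.$$
The manoeuvres last $o(T)$. By Lemma 4 and Cauchy–Schwarz, they contribute $o(1)$ to $v[M]$ and to $M^w$. Hence $M^w\to\int_0^\cdot Q\lambda\,dt$, and the energy outside the manoeuvres is $v(\frac12\int|u|^2+o(1))$.

For small $\kappa$ we conclude that, whp,

$$\varphi^\varepsilon\in O,\qquad \tfrac12\int|w|^2ds\le(N+C\kappa^p)v,\qquad \Big|\int w\cdot d\tilde Z\Big|\le v^{2/3}.$$

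Since $dP/d\tilde P=\exp(-\int w\cdot d\tilde Z-\frac12\int|w|^2ds)$, this gives
$$\liminf v^{-1}\log P(\varphi^\varepsilon\in O)\ge-N-C\kappa^p.$$
Let $\kappa\to0$. ∎

## 6. Sharpness, and an example

**Proof of Theorem 3.** Take $d=1$, $n=3$ and a two-dimensional $Z$. Set

$$f=-y\langle y\rangle^{r-1},\quad g=0,\quad\tau=(1,0),\quad b=(y\langle y\rangle^{q_b-1},0,0),\quad c=(0,y\langle y\rangle^{q_c-1},0).$$

Let the only nonzero entry of $\sigma$ be $\sigma_{32}=\langle y\rangle^{q_\sigma}$. The invariant law is symmetric, so $\Lambda\equiv0$, and (A1)–(A4) hold. Theorem 1 shows that (W) is sufficient.

Suppose that (W) fails. Along a subsequence the weights converge, with $(\omega_b,\omega_c,\omega_\sigma)\ne0$. Take a positive loop made of two radial segments. Give its control a nonnegative, nonzero second component, which does not affect (3). The coordinates of its displacement $a$ are positive multiples of $\omega_b,\omega_c,\omega_\sigma$, so $a\neq0$.

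The discontinuous path $\varphi=a1_{[1/2,1]}$ therefore has $I(\varphi)<\infty$. By Theorem 2 and $v\le h^2$, every $\mathcal X$-ball about $\varphi$ has probability at least $\exp(-(I(\varphi)+o(1))h^2)$.

Now suppose that an LDP with speed $h^2$ and a good rate function held in $C([0,1];\mathbb R^3)$. Its sublevel set at height $I(\varphi)+1$ is compact in $\mathcal X$ and does not contain $\varphi$. A small closed $\mathcal X$-ball about $\varphi$ would then have probability at most $\exp(-(I(\varphi)+1-o(1))h^2)$. This is a contradiction. ∎

**Example.** Let $dX=Y^4dt$, $X_0=0$, and $dY=-\varepsilon^{-1}Y\,dt+\varepsilon^{-1/2}dZ$. Then $\Lambda=3/4$, $\Psi=(y^4+3y^2)/4$ and $Q=21/4$. The window is $h=o(\varepsilon^{-1/6})$. At $h=\varepsilon^{-1/6}$ we have $\omega_0=\omega_c=1$.

A loop has cost $\frac12\int(\dot\psi^2+\psi^2)$ and displacement $a=\int\psi^4$. The sharp Sobolev inequality
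$$\int(\dot\psi^2+\psi^2)\ge\frac4{\sqrt3}\Big(\int\psi^4\Big)^{1/2}$$
is attained by multiples of $\operatorname{sech}$, so the minimal cost is $\sqrt{4a/3}$. Other excursions are no cheaper, since they extend to loops at no cost.

By Theorem 2 and subadditivity of the square root, $\varepsilon^{-1/3}(X_1-3/4)$ satisfies the LDP with speed $\varepsilon^{-1/3}$ and rate function

$$\xi\mapsto\min_{a\ge0}\Big\{\tfrac2{21}(\xi-a)^2+\sqrt{4a/3}\Big\}.$$

This proves, for the fourth power, the crossover predicted in [S].
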